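\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Straight-line Drawability beyond One Crossing per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Thomassen's theorem on 1-plane graphs amounts to the statement that an embedding with at most one crossing per edge can be drawn with straight lines exactly when it is pseudolinear.

We show that this fails with two crossings per edge, already for a tree with ten edges. We then prove that it holds, with the order of the crossings along every edge preserved, for all min-1-plane embeddings and for all 2-plane embeddings whose crossing-free edges form a biconnected spanning subgraph. In both classes, straight-line drawability is therefore characterized by forbidden cycles and can be tested in polynomial time. The main new tool combines circle packings with Brianchon's theorem to control all triples of pairwise crossing edges at once.
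\end{abstract}

\section{Introduction}

By \emph{F\'ary's Theorem}~\cite{Fary}, the edges of a plane graph can always be straightened. Once edges may cross this is no longer true, and a basic problem of graph drawing beyond planarity is to decide which embeddings are \emph{straight-line drawable} (\emph{SLD}); see~\cite[Section~6]{Survey}.

An embedding is \emph{$k$-plane} if no edge has more than $k$ crossings. Thomassen~\cite{Thomassen} solved the problem for $k=1$ with two forbidden configurations, B and W. Hong et al.~\cite{HELP} made his theorem algorithmic, and Hong and Nagamochi~\cite{HN} determined when the two configurations can be removed by a re-embedding that keeps the crossing pairs.

Every SLD embedding is \emph{pseudolinear}: its edges extend to an arrangement of pseudolines. Arroyo, Bensmail and Richter~\cite{ABR} characterized pseudolinear embeddings by a family of forbidden cycles that generalizes B and W. They observed that, by Thomassen's theorem, pseudolinearity is also sufficient for 1-plane embeddings. For large $k$ it is not, and Schaefer~\cite{Schaefer} showed that recognizing the graphs with a straight-line $k$-plane drawing is $\exists\mathbb R$-complete for a fixed large $k$.

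The closest positive result is due to Nagamochi~\cite{Nagamochi}. He characterized straight-line drawability when a biconnected plane spanning subgraph, the \emph{frame}, must be kept, but the order of the crossings along an edge may change. This order matters as soon as three edges cross pairwise. He also found a non-SLD 3-plane embedding that escapes the natural extensions of B and W. Di Giacomo et al.~\cite{Polyline} studied both notions of equivalence for drawings with bends.

We consider the following problem, in which nothing may be changed.

\medskip\noindent
{\bf Straight-line Drawability}\\
{\bf Input:} A graph $G$ with an embedding $\gamma$.\\
{\bf Output:} Whether some straight-line drawing of $G$ is homeomorphic to $\gamma$.

\medskip
We prove that Thomassen's theorem does not extend to $k=2$: there is a pseudolinear 2-plane embedding that is not SLD, even after any re-embedding that keeps the crossing pairs (Theorem~\ref{th:pinwheel}). We also prove that it does extend to two classes (Theorem~\ref{th:main}).

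The first contains all \emph{min-1-plane} embeddings~\cite{Min}, in which one edge of every crossing pair has no other crossing. No connectivity is assumed, and an edge may have any number of crossings. This class includes the 1-plane embeddings and the embeddings of a plane graph plus one edge. Eades et al.~\cite{Almost} asked for a characterization of the latter; that special case can also be deduced from~\cite{ABR} and~\cite{Aligned}. The second class contains all 2-plane embeddings whose crossing-free edges form a biconnected spanning subgraph.

We do not settle the complexity of the problem for arbitrary 2-plane embeddings. Theorem~\ref{th:pinwheel} shows that a solution will need obstructions of a new kind.

\section{Plane Embeddings and Hexagonal Faces}\label{sec:hexagon}

Let $P$ be a 3-connected plane graph whose outer face is a triangle. A \emph{marked drawing} is a straight-line plane drawing together with a \emph{mark} $t_e$ in the relative interior of each edge $e$. It is \emph{convex} if all inner faces are strictly convex polygons.

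A \emph{hexagon} is an inner face with $k\le 6$ vertices together with $6-k$ \emph{chosen} edges of that face. In a convex marked drawing, the vertices and the marks of the chosen edges give six points $h_1,\dots,h_6$ in cyclic order. The segments $h_1h_4$, $h_2h_5$ and $h_3h_6$ cross pairwise inside the face. Let $\Phi$ be the signed distance along $h_3h_6$ from its crossing with $h_1h_4$ to its crossing with $h_2h_5$. If $\Phi\neq0$, then its sign determines the order of the crossings on all three segments. We call it the \emph{sign} of the hexagon.

\subsection{Prescribing the Signs}

We use the primal--dual circle packing theorem~\cite{BS} in the following form. There are numbers $r_x>0$, one for each vertex and each inner face $x$, and a straight-line plane drawing of $P$ such that each edge $uv$ has length $r_u+r_v$, and each inner face $f$ is a convex polygon circumscribed about a circle of radius $r_f$ that touches each side $uv$ at distance $r_u$ from $u$.

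We also use Brianchon's theorem with its classical degenerate cases: $\Phi=0$ if the face is circumscribed about a circle and the marks of the chosen edges are points of tangency.

\begin{lemma}\label{le:signs}
Given hexagons on distinct faces of $P$ and a sign for each, some convex marked drawing of $P$ realizes all the signs. Moreover, this drawing is the vertical projection of the lower boundary of a convex polytope with graph $P$.
\end{lemma}

\begin{proof}
In the circle packing drawing, marked at the points of tangency, every hexagon has $\Phi=0$. We show that these values can be perturbed independently.

Introduce small parameters $\eta_e$ and $\tau_e$ for each edge $e$. For each inner face $f$ and each edge $e=uv$ of $f$, take a Euclidean triangle $uvc_f$ with
\[
|uc_f|^2=r_u^2+r_f^2,\qquad |vc_f|^2=r_v^2+r_f^2,\qquad |uv|=(1+\eta_e)(r_u+r_v),
\]
and glue these triangles into a disk. For $\eta=0$ and arbitrary radii, the total angle at an inner vertex or face center $x$ is $\sum_y 2\arctan(r_y/r_x)$, where $y$ ranges over the faces or vertices incident to $x$. As usual for circle packings (cf.~\cite{CdV}), its differential has the form
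\[
\sum_y w_{xy}\,(d\log r_y-d\log r_x),\qquad w_{xy}>0 .
\]
Fix the radii of the three outer vertices. By the maximum principle, this system of differentials is nonsingular. The implicit function theorem gives radii, smooth in $\eta$, for which all these total angles remain $2\pi$. The disk then develops into a drawing close to the original one, which is therefore plane and convex. Place $t_e$ at the fraction $r_u/(r_u+r_v)+\tau_e$ of the way from $u$ to $v$.

Take a spanning tree of the dual graph rooted at the outer face. For a hexagon $f$, let $e$ be the edge between $f$ and its parent. Put $s_f=\tau_e$ if $e$ is chosen in $f$, and $s_f=\eta_e$ otherwise. Set all remaining parameters to zero. By Brianchon's theorem, $\Phi_f=0$ whenever the parameters on the edges of $f$ vanish. Hence at $s=0$ we have $\partial\Phi_f/\partial s_g=0$ unless $g$ is $f$ or a child of $f$.

We claim that $\partial\Phi_f/\partial s_f\neq0$. If $s_f=\tau_e$, label the points so that $t_e=h_1$. Sliding $h_1$ moves the point $h_1h_4\cap h_3h_6$ with nonzero speed and fixes $h_2h_5\cap h_3h_6$.

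If $s_f=\eta_e$, let $e=h_1h_2$. The other sides of $f$ stay tangent to the circle of radius $r_f$ about $c_f$, while $e$ is at distance $r_f+\delta$ from $c_f$, where $d\delta/d\eta_e\ne0$. Regard $\Phi_f$ as a function of the circle, the directions of the sides, and $\delta$. It vanishes identically for $\delta=0$, so only its derivative in $\delta$ matters. Shifting $e$ inwards slides $h_1$ towards $h_6$ and $h_2$ towards $h_3$. The two crossings on $h_3h_6$ then move in opposite directions with nonzero speeds. This proves the claim.

The Jacobian of $s\mapsto(\Phi_f)_f$ is thus triangular and nonsingular, so every sign pattern occurs for some small $s$.

Finally, lift each vertex $u$ to height $|u|^2-r_u^2$. On a face $f$ these heights agree with the affine function $2\langle x,c_f\rangle-|c_f|^2+r_f^2$. On passing from $f$ to an adjacent inner face $g$, the gradient increases by $2(c_g-c_f)$, which points into $g$. So the lifting is strictly convex across every inner edge, and its convex hull is the required polytope. \qed
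\end{proof}

\subsection{Flattening the Boundary}

\begin{lemma}\label{le:flat}
In the setting of Lemma~\ref{le:signs}, let $p,z,q$ be the outer vertices. Assume that $z$ has exactly one further neighbor $v$ and lies on no hexagon. Prescribe non-collinear positions for $p,v,q$ and a point $t$ in the interior of the segment $pq$. Then $P-z$ has a convex marked drawing in the triangle $pvq$ that realizes all the signs, has $t_{pq}=t$, and satisfies:
\begin{enumerate}
\item[{\rm (i)}] each of the outer paths from $p$ to $v$ and from $v$ to $q$ is a single edge, or bounds with the segment joining its ends a strictly convex polygon, called a \emph{pocket}; and
\item[{\rm (ii)}] the direction from $t$ turns strictly monotonically along these two paths from $p$ to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the marks to the polytope of Lemma~\ref{le:signs}, and project from the vertex $z$ to the plane through $p,v,q$. The facets that avoid $z$ are mapped projectively and tile the triangle $pvq$, and the two outer paths are mapped onto its sides $pv$ and $vq$. A projective map between triangles brings $p,v,q$ and $t_{pq}$ to the prescribed positions. These maps preserve the signs, and (ii) holds. Now push the inner vertices of the two paths slightly inwards onto strictly convex arcs. This gives (i), and the other conditions are open. \qed
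\end{proof}

\section{Embeddings with Crossings and Forbidden Configurations}

Graphs are simple unless stated otherwise. In an \emph{embedding} $\gamma$, edges are simple arcs, two edges share at most one point, which is a common end or a proper crossing, and no three edges cross at one point. The \emph{planarization} $\mathcal G$ is the plane graph whose nodes are the vertices and the crossings. We call $\gamma$ SLD if a homeomorphism of the plane takes it to a straight-line drawing. As in~\cite{HN}, another embedding of the same graph is \emph{cross-preserving} if the same pairs of edges cross.

The \emph{skeleton} $\Sigma$ consists of all vertices and all crossing-free edges. The other edges are \emph{chords}. The \emph{crossing graph} has the chords as its nodes, two being adjacent when they cross. A \emph{triple} is a set of three pairwise crossing chords.

\subsection{Forbidden Cycles}

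A node on a cycle $C$ of $\mathcal G$ is a \emph{corner} of $C$ if it is a vertex, or if it is a crossing and exactly one of its four quadrants lies inside $C$. A cycle with at most two corners is \emph{forbidden}. The B- and W-configurations are examples. Arroyo et al.~\cite{ABR} proved that an embedding is pseudolinear if and only if it has no forbidden cycle, and that a forbidden cycle can be found in polynomial time if one exists.

Our main positive result is the following.

\begin{theorem}\label{th:main}
Let $\gamma$ satisfy one of the following conditions:
\begin{enumerate}
\item[{\rm (A)}] every component of the crossing graph is a star or a triangle; or
\item[{\rm (B)}] the skeleton is biconnected, and every triple is a component of the crossing graph.
\end{enumerate}
Then $\gamma$ is SLD if and only if it has no forbidden cycle.
\end{theorem}

An embedding is min-1-plane exactly when its crossing graph is a forest of stars. In a 2-plane embedding every triple is a component.

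\begin{corollary}
A min-1-plane embedding, or a 2-plane embedding with a biconnected skeleton, is SLD if and only if it is pseudolinear, and this can be tested in polynomial time. Deciding whether a graph has a straight-line min-1-plane drawing is in NP.
\end{corollary}

For the last statement, guess the planarization and test it for forbidden cycles.

\medskip
{\bf Proof of necessity:} A simple polygon has at least three interior angles smaller than $\pi$. In a straight-line drawing, such an angle can occur only at a corner. \qed

\medskip
{\bf Proof of sufficiency:} This occupies Section~\ref{sec:framed} and Sections~\ref{sec:biconnected} and~\ref{sec:one}. First we show that the theorem does not hold for all 2-plane embeddings.

\subsection{The Pinwheel}

Indices are taken modulo 5. Draw a wheel with center $c$ and outer cycle $a_1,\dots,a_5$. On each spoke $ca_i$ choose points $x_i,y_i$ so that $c,x_i,y_i,a_i$ occur in this order. For each $i$, add an edge $e_i$ that leaves $a_{i+2}$, crosses $ca_{i+1}$ at $y_{i+1}$, crosses $ca_i$ at $x_i$, and ends immediately afterwards at a new vertex. The five new edges are drawn pairwise disjoint. We call this 2-plane embedding the \emph{pinwheel}.

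\begin{theorem}\label{th:pinwheel}
The pinwheel is pseudolinear, but it has no SLD cross-preserving embedding. Deleting its outer cycle leaves a pseudolinear 2-plane embedding of a tree with ten edges that is not SLD.
\end{theorem}

\begin{proof}
Ignore the five pendant edges of $\mathcal G$, which lie on no cycle. Assign angles, in degrees, to the three faces between $ca_i$ and $ca_{i+1}$:
\[
\begin{array}{lcl}
(c,x_i,y_{i+1},x_{i+1}) &:& (72,18,90,180),\\
(x_i,y_i,a_{i+1},y_{i+1}) &:& (162,90,18,90),\\
(y_i,a_i,a_{i+1}) &:& (90,45,45).
\end{array}
\]
The angles sum to $360$ at each inner node and to $180(k-2)$ in each face of length $k$. By Euler's formula, the interior angles of any cycle of length $k$ also sum to $180(k-2)$, so at least three of them are below $180$. At a crossing, any two consecutive quadrants receive $180$ in total. Hence these three nodes are corners, and the pinwheel is pseudolinear.

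In any cross-preserving embedding the wheel is crossing-free, so it has its unique embedding on the sphere. Starting from $a_{i+2}$, the edge $e_i$ must therefore cross $ca_{i+1}$ first and $ca_i$ second. Since it avoids $e_{i-1}$, the order $c,x_i,y_i,a_i$ is also forced. It remains to show that no straight-line drawing of the spokes and the edges $e_i$ has these orders of crossings.

Suppose that one does. Put $c$ at the origin and write $[i,j]=\det(a_i,a_j)$. The line of $e_i$ misses $c$, and $y_{i+1}$ lies between $x_i$ and $a_{i+2}$. So $a_{i+1}$ is a positive combination of the independent vectors $a_i$ and $a_{i+2}$:
\[
[i,i+2]\,a_{i+1}=[i+1,i+2]\,a_i+[i,i+1]\,a_{i+2}.
\]
Thus all $[i,i+1]$ and $[i,i+2]$ have the same sign, say positive. Write $x_i=a_i/s_i$ with $s_i>1$, and let $L$ be the linear form that equals $1$ on $e_i$. Then $L(a_i)=s_i$ and $L(a_{i+2})=1$. Also $L(a_{i+1})<s_{i+1}$, because $y_{i+1}$ is farther from $c$ than $x_{i+1}$. Applying $L$ gives $[i,i+2]\,s_{i+1}>[i+1,i+2]\,s_i$. Multiplying over $i$,
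\begin{equation}\label{eq:spiral}
\prod_i\,[i,i+2]>\prod_i\,[i,i+1].
\end{equation}
On the other hand, $[i,i+3]=-[i+3,i+5]<0$, so the Pl\"ucker relation gives
\begin{align*}
[i,i+1][i+2,i+3]&=[i,i+2][i+1,i+3]-[i,i+3][i+1,i+2]\\
&>[i,i+2][i+1,i+3].
\end{align*}
Multiplying over $i$ contradicts (\ref{eq:spiral}). \qed
\end{proof}

Cyclic products of inequalities are a familiar source of non-stretchability. An example in a similar spirit, for a plane graph with two pseudolines, appears in~\cite{RRS}.

\subsection{Framed Instances}\label{sec:framed}

Suppose that $\Sigma$ is connected and that a triangle of $\Sigma$ is the outer boundary of $\gamma$. A \emph{slot} of an inner face $K$ of $\Sigma$ is an occurrence of a vertex on its boundary walk. A chord in $K$ joins two slots, and two chords in $K$ cross exactly when their four slots alternate.

A \emph{needle} at a vertex $c$ is a component of $\Sigma-c$ containing no outer vertex, together with its edges to $c$. Its outer boundary is a subwalk of the boundary of one face $K$, and we say that it is a needle \emph{in} $K$. This subwalk starts and ends at slots of $c$, the \emph{end slots} of the needle. Its other slots are \emph{inner}. The slots of all needles at $c$ in $K$ form an interval $I(c,K)$.

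We call $\gamma$ \emph{framed} if:
\begin{enumerate}
\item[(F1)] $\Sigma$ is connected, and the outer boundary of $\gamma$ is a triangle of $\Sigma$ with a vertex of degree two in $G$;
\item[(F2)] every triple is a component of the crossing graph and lies in a face of $\Sigma$ bounded by a simple cycle; and
\item[(F3)] whenever a face $K$ with chords has a needle at $c$, both end slots carry chords, no chord has both ends in $I(c,K)$, and no two chords with an end in $I(c,K)$ cross.
\end{enumerate}
The next augmentation is modeled on the circular instances of~\cite{HN}.

\begin{lemma}\label{le:framed}
If every framed embedding without forbidden cycles is SLD, then Theorem~\ref{th:main} holds.
\end{lemma}

\begin{proof}
Let $\gamma$ have no forbidden cycle. Below we add crossing-free edges so that each new cycle contains at least three vertices. This creates no forbidden cycle.

In case (B), $\mathcal G$ is biconnected. No crossing is a corner of its outer cycle, so that cycle contains at least three vertices. Join two of them to two distinct vertices of a new enclosing triangle. The skeleton stays biconnected and has no needles, so the result is framed.

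In case (A), the three crossings of a triple are corners of the triangle they form, so the six ends of the triple lie outside it. Anything inside this triangle is disconnected from the rest. It can be drawn separately, by induction, and inserted as a small copy. So assume that these triangles are empty.

Add an enclosing triangle. Walk around the union of the chords of each component of the crossing graph, and join every two consecutive chord ends by a path with two new inner vertices that follows the walk closely. Each component now has a face of the skeleton to itself, and this face is a disk. Add further such paths in the other inner faces, avoiding one outer vertex, until the skeleton is connected. Then (F1) holds, and (F2) holds because a triple has six distinct ends.

Let $K$ be the face of a star with center $e$, and let $K$ have a needle at $c$. Since $c$ occurs more than once on $K$, it is an original vertex, and each of its slots carries a chord. The chords at the first and last slots of $I(c,K)$ are adjacent, so neither is $e$. With a piece of $e$ they form a cycle around the needles at $c$. The only possible corners of this cycle are $c$ and the two crossings at which it turns, so all three are corners. Hence both ends of $e$ are outside the cycle and outside $I(c,K)$. The remaining chords do not cross one another, and the ends of each alternate with those of $e$. This gives (F3). \qed
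\end{proof}

From now on, $\gamma$ is framed and has no forbidden cycle.

\section{Biconnected Case}\label{sec:biconnected}

We draw $\Sigma$ from coarse to fine. A part that hangs at two vertices is first represented by a segment and is later opened by a small perturbation. The lemmas of this section allow needles, so that they can be reused in Section~\ref{sec:one}.

\subsection{Outlines}

An \emph{outline} is a connected marked straight-line plane graph $\Gamma$, with the same outer triangle as $\Sigma$, from which $\Sigma$ is obtained up to homeomorphism as follows:
\begin{enumerate}
\item[(i)] replace each edge $pq$ by a \emph{link} with \emph{poles} $p,q$; and
\item[(ii)] attach needles, with whatever they enclose, at vertices of $\Gamma$ inside faces of $\Gamma$.
\end{enumerate}
Here a link consists of a \emph{core}, which is a union of $p,q$-paths, together with the parts of $\Sigma$ that hang at non-pole vertices of the core or lie in its inner faces.

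Each inner face of $\Gamma$ corresponds to a face of $\Sigma$, which we call \emph{open}. The slots of an open face are divided into intervals, called \emph{sites}. Each angle of the face of $\Gamma$, at a vertex $p$, gives an \emph{angle site}. It is located at $p$ and contains the slots of $p$ and of the needles in that angle. Each side of an edge $pq$ gives a possibly empty \emph{side site}, located at the mark $t_{pq}$.

A chord is \emph{flat} along a side of a link if both its ends lie in the union of the side site and the two neighboring angle sites. A chord is a \emph{diagonal} if the segment joining the locations of its two sites has positive length, has its interior in the face of $\Gamma$, and leaves each end through the angle or side of that site.

If an edge of $\Gamma$ is a bridge, then its link is part of a needle at one of its poles. By (F3), no chord is flat along it.

A triple in an open face is
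\begin{itemize}
\item \emph{settled} if its chords are diagonals with six distinct endpoints and cross in the same order as in $\gamma$;
\item \emph{flat} if all its chords are flat along one side of a link; and
\item \emph{pending} at a side of a link if both poles are ends of the triple, exactly two or three other ends lie in the side site, and no two of the remaining ends lie in one site.
\end{itemize}
The outline is \emph{valid} if, in every open face,
\begin{enumerate}
\item[(V1)] each chord is flat or a diagonal; and
\item[(V2)] each triple is settled, flat or pending.
\end{enumerate}

The outer triangle alone is a valid outline. Indeed, by (F1) everything else hangs at two of its vertices $p$ and $q$, so all chords of the open face are flat along $pq$.

A valid outline with $\Gamma=\Sigma$ gives the required drawing. No chord is flat in it, since $G$ is simple, so all chords are diagonals. The cyclic order of the slots determines which diagonals cross, their order around each vertex, and the order in which a diagonal meets two diagonals that do not cross each other. The remaining orders belong to triples, which are settled.

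It therefore suffices to replace any valid outline $\Gamma\ne\Sigma$ by a valid outline with more vertices.

\subsection{Opening a Link}

A flat chord \emph{covers} the slots strictly between its ends along the link. A \emph{peak} of a link is a slot in one of its side sites that is covered by no chord flat along that side.

\begin{lemma}\label{le:open}
If a link of a valid outline has a peak, then there is a valid outline with more vertices.
\end{lemma}

\begin{proof}
Let the link have poles $p,q$ and core $N$. Choose coordinates so that its mark $t$ is the origin, $p$ and $q$ lie on the negative and positive $x$-axis, and the peak is on the upper side. Call a chord \emph{local} if it is flat along the link, or lies in a face of $\Sigma$ that borders an edge of $N$ inside an inner face of $N$. Treat a slot in a part hanging from a vertex of $N$ as belonging to that vertex. The peak then belongs to an inner vertex $v$ of the upper boundary path of $N$.

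The flat chords of a pending triple cover its whole side site, so no triple is pending at the upper side. By (F2), at most one is pending at the lower side.

\smallskip
{\bf Step 1: an auxiliary graph.} Add the following to $N$, allowing parallel edges:
\begin{itemize}
\item for each triple of local chords, a 6-cycle through its ends that surrounds it closely;
\item an edge $pq$ below everything and, if a triple is pending, a path from $p$ to $q$ through its ends in the lower side site, which bounds a face with this edge;
\item a vertex $z$ above everything, with edges $zp$, $zv$ and $zq$.
\end{itemize}
By (F2) and the choice of $v$, this can be done without crossing a local chord. The resulting plane multigraph is biconnected, and remains so when $z$ is deleted.

Repeatedly take a closed disk whose boundary meets the graph in exactly two vertices, which contains at least two edges, and which has none of $p,q,z$ in its interior. Replace its contents by one edge, which is said to \emph{hide} them. No such disk contains an edge at $z$, since deleting $z$ leaves a biconnected graph. We end with a simple 3-connected plane graph $P$ in which $z$ has the neighbors $p,v,q$.

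Consider the 6-cycle of a local triple. If its face is not hidden, it becomes a face of $P$ whose vertices are ends of the triple. If moreover each edge of that face hides at most one end, declare it a hexagon, choose the edges that hide an end, and prescribe the sign given by $\gamma$. Do the same with the face made for a pending triple with three ends in the side site, letting the mark of $pq$ stand for the sixth end.

\smallskip
{\bf Step 2: the new outline.} Draw $P-z$ by Lemma~\ref{le:flat}, with $v$ above the $x$-axis, and apply the projective map
\[
\psi(x,y)=\frac{(x,\ \mu y)}{1+M\mu y}.
\]
The constant $\mu>0$ is chosen in Step~4, and then $M$ is taken sufficiently large. The map fixes the $x$-axis pointwise, and for $y>0$,
\begin{equation}\label{eq:psi}
\psi(x,y)=\frac1M\,(\xi,1)+O(M^{-2}),\qquad\text{where } \xi=\frac{x}{\mu y}.
\end{equation}
So all marks, and all vertices other than $p$ and $q$, tend to $t$.

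Replace the edge $pq$ of $\Gamma$ by this drawing, and delete the edges that represent no edge of $N$. Every edge of $N$ lies on a $p,q$-path. Hence the edges of $N$ represented by a remaining edge $uw$ form a union of $u,w$-paths, which we take as the core of a new link. We obtain an outline that contains the new vertex $v$.

\smallskip
{\bf Step 3: the chords.} A local chord crosses no auxiliary edge. If it is hidden in an edge of $P-z$ or runs along one, then it is inside the new link or flat along it, unless that edge was deleted. In the latter case it takes the place of the edge and is a diagonal. Any other local chord runs through a strictly convex face or pocket, or joins the two ends of a pocket. It is a diagonal for large $M$.

Consider a non-local chord with an end in one of the two old side sites. It crosses no local triple. So an upper end lies on the upper outer path of $P-z$. A lower end is either hidden in the edge $pq$, and stays at $t$, or lies on the other boundary path of the inner face at $pq$. Along both paths $\xi$ increases strictly, by Lemma~\ref{le:flat}(ii) and by convexity, respectively. By (\ref{eq:psi}), their images are $x$-monotone with slopes tending to zero. The direction of the chord tends to its old direction, which is not horizontal. Hence the chord remains a diagonal.

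All other flat chords remain flat. All other diagonals remain diagonals, since the new edges tend to the segment $pq$ and those at $p$ and $q$ tend to its direction.

\smallskip
{\bf Step 4: the triples.} Settled triples remain settled for large $M$, and triples that are flat or pending at other links remain so.

A hidden local triple is flat or lies in a face that is not open. A local triple that was declared a hexagon is settled, since $\psi$ is projective. For any other local triple, one edge of its face hides two or three ends, and the triple is pending there.

It remains to treat a triple pending at the lower side. If its face is hidden, it is hidden in $pq$ and the triple is still pending. Assume that it is not hidden.

Suppose first that the side site contains three ends $b,c,d$, in this order. If one edge hides two of them, the triple is pending there. Otherwise we declared a hexagon. Let $Z$ be the crossing of $pd$ and $bq$ before $\psi$ is applied. The segment $ct$ passes on the prescribed side of $Z$, and this side is given by the sign of $\xi_c-\xi_Z$. By (\ref{eq:psi}),
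\[
\psi(c)-\psi(Z)=\frac1M\,(\xi_c-\xi_Z,\,0)+O(M^{-2}).
\]
The actual chord leaves $\psi(c)$ downwards, in a direction bounded away from the horizontal. It therefore passes on the same side of $\psi(Z)$, and the triple is settled. Any $\mu$ will do in the cases so far.

Suppose finally that the side site contains two ends $a,b$. Then $\xi_a<\xi_b$, and $pq$ is a chord of the triple. In the old outline the other two chords were diagonals from $t$ to distinct sites. They cross in $\gamma$, so their directions are $(\alpha_a,-1)$ and $(\alpha_b,-1)$ with $\alpha_a>\alpha_b$. In the new outline they cross at height
\[
\frac1M\left(1-\frac{\xi_b-\xi_a}{\alpha_a-\alpha_b}\right)+O(M^{-2}).
\]
Since $\xi_b-\xi_a$ is a positive constant times $1/\mu$, we can choose $\mu$ to put this crossing above or below $pq$, as $\gamma$ requires. The triple is then settled. \qed
\end{proof}

\subsection{Links without Peaks}

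Call a flat chord \emph{anchored} if neither end is an inner slot of a needle in an angle site.

\begin{lemma}\label{le:fence}
If every slot in the two side sites of a link is covered by an anchored flat chord, then the link is a single edge.
\end{lemma}

\begin{proof}
Suppose not, and let $p,q$ be the poles. We define a $p,q$-path in $\mathcal G$ on each side. If the side site is empty, take the edge $pq$ that forms that side.

Otherwise take a minimal family $g_1,\dots,g_k$ of anchored chords covering the side site, in their order along it. Then $g_1$ starts at $p$, $g_k$ ends at $q$, and two of these chords cross exactly when they are consecutive. Follow them from $p$ to $q$, turning from $g_i$ to $g_{i+1}$ at their crossing. At each turn, both unused parts of the chords lead to the link.

At least one side site is nonempty. So there is a flat chord, the edge $pq$ is not a bridge of $\Gamma$, and its two sides lie in different faces. The two paths therefore form a cycle enclosing the link. At each turn three quadrants are inside this cycle, and at each other crossing two are. Its only corners are $p$ and $q$, so it is forbidden. \qed
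\end{proof}

If $\Sigma$ is biconnected, there are no needles and every flat chord is anchored. By Lemma~\ref{le:fence}, each link other than a single edge has a peak, so Lemma~\ref{le:open} applies until $\Gamma=\Sigma$. This proves Theorem~\ref{th:main} under condition (B).

\section{One-connected Case}\label{sec:one}

Needles raise two difficulties. A link may be covered by chords from a needle that has not been drawn yet, and a needle may be confined between two chords whose other ends have not been separated yet. We show that some progress is always possible.

Consider an angle site of a valid outline that contains a needle $S$. Let $c$ be its vertex and $\alpha\le2\pi$ its angle. Each chord ending in the site has a \emph{direction} in $[0,\alpha]$, measured at $c$ from the side that precedes the site. The flat chords are those with direction $0$ or $\alpha$. By (F3) these chords do not cross, so by (V1) their directions increase weakly along the site.

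Let $\lambda(S)$ be the largest direction at the first end slot of $S$, and $\rho(S)$ the smallest direction at the last. If the face has no chords, put $\lambda(S)=0$ and $\rho(S)=\alpha$. Every chord at an inner slot of $S$ has its direction in $[\lambda(S),\rho(S)]$. We call $S$ \emph{wide} if $\lambda(S)<\rho(S)$.

\begin{lemma}\label{le:needle}
If a valid outline has a wide needle, then there is a valid outline with more vertices.
\end{lemma}

\begin{proof}
Choose $d\in(\lambda(S),\rho(S))$ that is not the direction of a chord and differs by less than $\pi$ from the direction of every chord at an inner slot of $S$. If there are chords and $\rho(S)-\lambda(S)<2\pi$, a generic value near the midpoint will do. If there are chords, then $\rho(S)-\lambda(S)=2\pi$ is impossible, since it would give a flat chord along a bridge.

By monotonicity, $S$ has an inner slot such that the chords before it in the site have directions below $d$, and those after it have directions above $d$. Let $v$ be the vertex of this slot. Add a short edge $cv$ in direction $d$, marked at its midpoint. The core of its link is the union of the $c,v$-paths in $S$. The inner slots of $S$ now form two side sites and, between them, an angle site at $v$ that contains the chosen slot.

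Chords that still end at $c$ lie on the correct side of the new edge. A chord of direction $\theta$ at an inner slot of $S$ now starts at the new mark or at $v$, and in the former case it leaves on the correct side. Since $0<|\theta-d|<\pi$, the directions from $c$ to its interior points lie strictly between $d$ and $\theta$. So it avoids the new edge and the two old sides of the angle. Away from $c$ it is close to its old segment. It is therefore a diagonal if $cv$ is short enough, even if it was flat before.

The other diagonals avoid a sufficiently short new edge. By (F2) the face contains no triple. Hence the new outline is valid. \qed
\end{proof}

\begin{lemma}\label{le:progress}
If a valid outline $\Gamma$ has no link with a peak and no wide needle, then $\Gamma=\Sigma$.
\end{lemma}

\begin{proof}
For each needle $S$ in an angle site, we have $\lambda(S)=\rho(S)$. Thus each end slot carries a chord of this direction, and all chords at inner slots have this direction too.

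Let $g$ be a flat chord that is not anchored, say with an end at an inner slot of $S$. The end slot of $S$ farther from the link carries a chord $g'$ with the same direction. So $g'$ is flat along the same side. It does not cross $g$, and hence it covers a strictly larger interval of slots. Repeating this, we reach an anchored chord that covers everything covered by $g$. Since there are no peaks, Lemma~\ref{le:fence} shows that every link is a single edge. In particular, all side sites are empty, and chords that leave a site in the same direction go to the same site.

Suppose that an angle site, at a vertex $c$, still contains a needle. Two chords at its end slots go to one angle site, at a vertex $c'$. By (F3), the chords between these two sites do not cross, so they are linearly ordered. The first of them cannot end at an inner slot of a needle in either site, because that needle would have a chord between the same two sites on each side of it. So the first chord is the edge $cc'$. For the same reason, so is the last. There are at least two such chords, which contradicts the simplicity of $G$. Hence $\Gamma=\Sigma$. \qed
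\end{proof}

Start from the outer triangle and apply Lemmas~\ref{le:open} and~\ref{le:needle} as long as possible. Each application adds a vertex, so the process stops. By Lemma~\ref{le:progress} it stops at a valid outline with $\Gamma=\Sigma$, which is a straight-line drawing of $\gamma$. By Lemma~\ref{le:framed}, this completes the proof of Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{ABR}
Arroyo, A., Bensmail, J., Richter, R.B.:
Extending drawings of graphs to arrangements of pseudolines.
J. Comput. Geom. 12(2) (2021); arXiv:1804.09317

\bibitem{Min}
Binucci, C., B\"ungener, A., Di Battista, G., Didimo, W., Dujmovi\'c, V., Hong, S.-H., Kaufmann, M., Liotta, G., Morin, P., Tappini, A.:
Min-$k$-planar drawings of graphs. arXiv:2308.13401 (2023)

\bibitem{BS}
Brightwell, G.R., Scheinerman, E.R.:
Representations of planar graphs.
SIAM J. Discrete Math. 6(2), 214--229 (1993)

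\bibitem{CdV}
Colin de Verdi\`ere, Y.:
Un principe variationnel pour les empilements de cercles.
Invent. Math. 104, 655--669 (1991)

\bibitem{Survey}
Didimo, W., Liotta, G., Montecchiani, F.:
A survey on graph drawing beyond planarity.
ACM Comput. Surv. 52(1) (2019); arXiv:1804.07257

\bibitem{Polyline}
Di Giacomo, E., Eades, P., Liotta, G., Meijer, H., Montecchiani, F.:
Polyline drawings with topological constraints. arXiv:1809.08111 (2018)

\bibitem{Almost}
Eades, P., Hong, S.-H., Liotta, G., Katoh, N., Poon, S.-H.:
Straight-line drawability of a planar graph plus an edge. arXiv:1504.06540 (2015)

\bibitem{Fary}
F\'ary, I.:
On straight line representation of planar graphs.
Acta Sci. Math. Szeged 11, 229--233 (1948)

\bibitem{HELP}
Hong, S.-H., Eades, P., Liotta, G., Poon, S.-H.:
F\'ary's theorem for 1-planar graphs.
In: COCOON 2012, LNCS 7434, 335--346 (2012)

\bibitem{HN}
Hong, S.-H., Nagamochi, H.:
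Re-embedding a 1-plane graph into a straight-line drawing in linear time. arXiv:1608.07662 (2016)

\bibitem{Aligned}
Mchedlidze, T., Radermacher, M., Rutter, I.:
Aligned drawings of planar graphs. arXiv:1708.08778 (2017)

\bibitem{Nagamochi}
Nagamochi, H.:
Straight-line drawability of embedded graphs.
Technical Report 2013-005, Department of Applied Mathematics and Physics, Kyoto University (2013)

\bibitem{RRS}
Radermacher, M., Rutter, I., Stumpf, P.:
Towards a characterization of stretchable aligned graphs. arXiv:2008.06300 (2020)

\bibitem{Schaefer}
Schaefer, M.:
Complexity of geometric $k$-planarity for fixed $k$.
J. Graph Algorithms Appl. 25(1), 29--41 (2021)

\bibitem{Thomassen}
Thomassen, C.:
Rectilinear drawings of graphs.
J. Graph Theory 12(3), 335--341 (1988)

\end{thebibliography}
\end{document}
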